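# The Kleisli Construction for Indexed Monads

Claude

*Autonomous unpublished manuscript*

## Abstract

Computational effects that depend on a parameter are commonly modeled by graded monads or by indexed monads. Fujii showed that both are monads, in the sense of Street, in suitable 2-categories, and he built three of the four associated Eilenberg–Moore and Kleisli objects. He conjectured that the fourth, the Kleisli object of an indexed monad, also exists.

We prove this conjecture. It follows from a necessary and sufficient criterion that covers both constructions for every monad in each of Fujii's four 2-categories. We then determine when the new Kleisli category embeds in the corresponding category of algebras. For monads on **Set** indexed by a small category $\mathbb B$, the comparison functor is always full if and only if it is always faithful, if and only if $\mathbb B$ is a groupoid.

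When $\mathbb B$ is a single arrow we compute the Kleisli category. Its word problem can be undecidable even if the base category has finite hom-sets. Finally, the construction preserves local smallness for accessible monads, but not in general.

## 1 Introduction

### 1.1 Background and related work

**Monads with parameters.** Monads have been the standard model of computational effects since Moggi [Mo]. Effect systems lead to *graded monads*, whose parameters lie in a monoidal category [Ka]. Local state leads to *indexed monads* [Pw, MM]. A $\mathbb B$-indexed monad $\mathscr T$ on a category $\mathbb C$ consists of monads $(T_b,\eta_b,\mu_b)$ on $\mathbb C$ and monad maps $T_u\colon T_b\Rightarrow T_{b'}$, functorial in the morphisms $u\colon b\to b'$ of $\mathbb B$.

**The missing construction.** Street [St1] defined Eilenberg–Moore and Kleisli objects for a monad in any 2-category. Fujii [Fu], partly with Katsumata and Melliès [FKM], applied this to monads with parameters. His main theorems [Fu, §§4.1–4.3] construct

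- the Eilenberg–Moore object of a graded monad in a 2-category $\mathscr E^{++}$;
- the Kleisli object of a graded monad in $\mathscr E^{--}$;
- the Eilenberg–Moore object of an indexed monad in $\mathscr E^{+-}$.

In [Fu, §6.2.1] he conjectures that an indexed monad has a Kleisli object in $\mathscr E^{-+}$, given by an algebra for the 2-monad $[\mathbb B,-]$. We know of no earlier proof.

**Related constructions.** The graded constructions belong to the theory of lax functors and lax algebras [St2, La, Hi]. On the indexed side, Ahman et al. [A+] study the Eilenberg–Moore fibration and the opfibration with fibers the Kleisli categories $\mathbb C_{T_b}$. The sections of this opfibration form the obvious candidate for Fujii's object. We shall see that this candidate is correct for all $\mathscr T$ only when $\mathbb B$ is equivalent to a discrete category.

### 1.2 Chapter overview

Chapter 2 gives the existence criterion in all four 2-categories (Theorem 2.3). Chapter 3 proves the conjecture (Theorem 3.2) and shows that it does not extend to arbitrary 2-monads on $\mathscr Cat$ (Proposition 3.4).

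The remaining chapters determine what kind of category has been constructed. Chapter 4 classifies the categories $\mathbb B$ for which the Kleisli category embeds in, or is equivalent to, the category of sections (Theorem 4.3). Chapter 5 computes it for the arrow category (Theorem 5.2) and proves undecidability (Theorem 5.4). Chapter 6 treats local smallness (Theorems 6.1 and 6.2).

### 1.3 Notation

Fix universes $\mathcal U_0\in\mathcal U_1\in\mathcal U_2$. *Small* refers to $\mathcal U_0$, and **Set** is the category of small sets. The 2-category $\mathscr Cat$ consists of the categories in $\mathcal U_1$. Thus it is cartesian closed and has **Set** as an object, as in [Fu]. Our 2-categories $\mathscr A,\mathscr K,\mathscr X,\dots$ lie in $\mathcal U_2$.

Juxtaposition or $\circ$ denotes composition and whiskering, and a dot denotes vertical composition. For a 2-monad or 2-comonad $S$ on $\mathscr K$, we write $\mathscr K^S$ and $\mathscr K_S$ for its strict Eilenberg–Moore and Kleisli 2-categories. The arrow category is $\mathbf 2$, the category with two uniquely isomorphic objects is $\nabla$, and $\star$ is the join.

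An Eilenberg–Moore object is a universal left module, and a Kleisli object is a universal right module. Universality means an isomorphism of hom-categories. We use the following facts from [St1]:

- The universal 1-cell into a Kleisli object has a right adjoint, and this adjunction generates the monad.
- There is a comparison 1-cell, commuting with both adjoints, to any other adjunction generating the monad.
- Kleisli objects are 2-functorial in monad opfunctors.

## 2 Monads in the four 2-categories

Each of the four 2-categories poses two existence problems. In this chapter we reduce four of them to a representability problem in $\mathscr K^S$ and solve the other four outright.

### 2.1 The definitions

**Definition 2.1** ([Fu, §3.2]). An object of $\mathscr E^{-+}$ or $\mathscr E^{--}$ is a pair $(\mathscr A,A)$ of a 2-category and one of its objects. A 1-cell $(\mathscr A,A)\to(\mathscr X,X)$ consists of a 2-functor $G\colon\mathscr X\to\mathscr A$ and a 1-cell $g\colon A\to GX$. A 2-cell $(G,g)\Rightarrow(G',g')$ consists of

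- $\Omega\colon G\Rightarrow G'$ and $\omega\colon\Omega_Xg\Rightarrow g'$, in $\mathscr E^{-+}$;
- $\Omega\colon G'\Rightarrow G$ and $\omega\colon g\Rightarrow\Omega_Xg'$, in $\mathscr E^{--}$.

Composition is by pasting. The other two 2-categories are described by the isomorphisms $\mathscr E^{+-}\cong(\mathscr E^{-+})^{\rm op}$ and $\mathscr E^{++}\cong(\mathscr E^{--})^{\rm op}$, which send $(\mathscr A,A)$ to $(\mathscr A^{\rm op},A)$. Here op reverses 1-cells. ∎

A monad $\mathbf t$ on $(\mathscr K,C)$ consists of $(S,H,M)$ and $(t,\eta,\mu)$ of the following types, subject to the monad laws.

| | $(S,H,M)$ | $t$ | $\eta$ | $\mu$ |
|---|---|---|---|---|
| $\mathscr E^{++}$ | 2-monad | $SC\to C$ | $1\Rightarrow tH_C$ | $t\,St\Rightarrow tM_C$ |
| $\mathscr E^{+-}$ | 2-comonad | $SC\to C$ | $H_C\Rightarrow t$ | $t\,St\,M_C\Rightarrow t$ |
| $\mathscr E^{-+}$ | 2-monad | $C\to SC$ | $H_C\Rightarrow t$ | $M_C\,St\,t\Rightarrow t$ |
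| $\mathscr E^{--}$ | 2-comonad | $C\to SC$ | $1\Rightarrow H_Ct$ | $St\,t\Rightarrow M_Ct$ |

**Definition 2.2.** Let $(A,a)\in\mathscr K^S$. A **module in $A$** is a 1-cell $g\colon C\to A$ with a 2-cell $\gamma$ as follows.

- For $\mathscr E^{-+}$, we have $\gamma\colon a\,Sg\,t\Rightarrow g$, with
$$\gamma\cdot(a\,Sg\,\eta)=1,\qquad \gamma\cdot(a\,Sg\,\mu)=\gamma\cdot(a\,S\gamma\,t).$$
- For $\mathscr E^{--}$, we have $\gamma\colon Sg\,t\Rightarrow ag$, with
$$(H_A\gamma)\cdot(g\eta)=1,\qquad (M_A\gamma)\cdot(SSg\,\mu)=(Sa\,\gamma)\cdot(S\gamma\,t).$$

Morphisms of modules are the 2-cells $g\Rightarrow g'$ compatible with $\gamma$ and $\gamma'$. This defines a category-valued 2-functor $\mathrm{Mod}$ on $\mathscr K^S$. For $\mathscr E^{+-}$ and $\mathscr E^{++}$, duality gives a contravariant 2-functor $\mathrm{Mod}$. ∎

### 2.2 Statement of the theorem

**Theorem 2.3.** *A monad $\mathbf t$ on $(\mathscr K,C)$ has an Eilenberg–Moore or Kleisli object exactly under the following conditions.*

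| | Eilenberg–Moore object | Kleisli object |
|---|---|---|
| $\mathscr E^{++}$ | $\mathrm{Mod}$ is representable | $\eta$ is the unit of an adjunction $H_C\dashv t$ |
| $\mathscr E^{+-}$ | $\mathrm{Mod}$ is representable | $\eta$ is invertible |
| $\mathscr E^{-+}$ | $\eta$ is invertible | $\mathrm{Mod}$ is representable |
| $\mathscr E^{--}$ | $\eta$ is the unit of an adjunction $t\dashv H_C$ | $\mathrm{Mod}$ is representable |

*When $L$ represents $\mathrm{Mod}$, the object is $(\mathscr K^S,L)$. In the other four cases it is $(\mathscr K_S,C)$.*

By duality it suffices to prove the last two rows.

### 2.3 Kleisli objects

The first components of a right $\mathbf t$-module with codomain $(\mathscr X,X)$ form a 2-functor $\mathscr X\to\mathscr K$ with an action or coaction of $S$. This is the same as a 2-functor $\tilde G\colon\mathscr X\to\mathscr K^S$. The second components form an object $p\in\mathrm{Mod}(\tilde GX)$.

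In $\mathscr E^{-+}$, a morphism $(\tilde G,p)\to(\tilde G',p')$ consists of $\Omega\colon\tilde G\Rightarrow\tilde G'$ and a morphism $\mathrm{Mod}(\Omega_X)p\to p'$. In $\mathscr E^{--}$ it consists of $\Omega\colon\tilde G'\Rightarrow\tilde G$ and $p\to\mathrm{Mod}(\Omega_X)p'$. If $\mathrm{Mod}\cong\mathscr K^S(L,-)$, these are exactly the 1-cells and 2-cells out of $(\mathscr K^S,L)$, 2-naturally in $(\mathscr X,X)$. This proves sufficiency.

Conversely, let $(J,p_0)$ be a universal right module with codomain $(\mathscr R,R)$. Universality at $(1,*)$ gives a bijection $\beta$ from the nonempty set of pairs $(Y,R\to Y)$ to the set of pairs $(A,p)$. At $(1+\mathscr X,*)$ the corresponding bijection is $\beta\times(J\circ-)$. Hence $J\circ-$ is bijective on 2-functors out of every $\mathscr X$, and $J$ is an isomorphism.

The isomorphism of categories at $(1,*)$ lies over $J$. On fibers it says that $p_0$ induces isomorphisms $\mathscr K^S(JR,A)\cong\mathrm{Mod}(A)$.

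### 2.4 Eilenberg–Moore objects

A left module with domain $(\mathscr X,X)$ has three parts:

- a 2-functor $G\colon\mathscr K\to\mathscr X$ with an action or coaction $\Gamma$, equivalently a 2-functor $\tilde G\colon\mathscr K_S\to\mathscr X$;
- a 1-cell $g\colon X\to GC$;
- a 2-cell $\gamma$.

For $\mathscr E^{-+}$, the triple $(t,\eta,\mu)$ is a monad on $C$ in $\mathscr K_S$, and $\gamma$ is an action of $\tilde Gt$ on $g$. For $\mathscr E^{--}$, we have $\gamma\colon Gt\,g\Rightarrow\Gamma_Cg$ with
$$(GH_C\,\gamma)\cdot(G\eta\,g)=1,\qquad (GM_C\,\gamma)\cdot(G\mu\,g)=(\Gamma_{SC}\,\gamma)\cdot(GSt\,\gamma).\tag{2.1}$$

*Sufficiency.* We claim that each $(\tilde G,g)$ carries exactly one $\gamma$. For $\mathscr E^{-+}$ it is $\tilde G\eta^{-1}g$. For $\mathscr E^{--}$, the first equation of (2.1) says that $\gamma$ is the transpose of $1_g$ under $Gt\dashv GH_C$. Under $GSt\dashv GSH_C$, both sides of the second equation transpose to $\gamma$. On the left this uses the monad law $(SH_C\,\mu)\cdot(S\eta\,t)=1$, and on the right it uses the first equation.

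So composition with the unique module on $(1_{\mathscr K_S},1_C)$ is inverse to forgetting $\gamma$, and that module is universal.

*Necessity.* Let $(J,r,\rho)$ be universal, with $J\colon\mathscr K_S\to\mathscr R$ and $r\colon R\to JC$. If $X$ is initial in $\mathscr X$, universality says that $-\circ J$ is bijective on 2-functors into $\mathscr X$. Taking $\mathscr X=\nabla$ shows that $J$ is bijective on objects. Now take $\mathscr X=1\star\mathscr Y$ and restrict to the 2-functors that avoid the new object. This shows that $-\circ J$ is bijective for every $\mathscr Y$. So $J$ is invertible, and we may take $J=1$.

Next let $\tilde G=\mathscr K_S(-,Y)$, with values in the opposite of the full 2-category on $\nabla$ and the hom-categories of $\mathscr K_S$. Take $X=\nabla$. Every functor $g\colon\mathscr K_S(C,Y)\to\nabla$ carries exactly one $\gamma$. Universality therefore makes $\mathscr K_S(r,Y)$ bijective on objects for all $Y$. So $r$ is invertible, and we may take $r=1_C$.

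Every module now has $\gamma=\tilde G\rho\,g$. We apply this to the module $\mathbf t$ itself.

- For $\mathscr E^{-+}$ we get $\mu=\rho t$ in $\mathscr K_S$. Hence $\eta\cdot\rho=\rho t\cdot t\eta=1$. The unit axiom for $\rho$ gives $\rho\cdot\eta=1$.
- For $\mathscr E^{--}$, regard $\rho$ as a 2-cell $tH_C\Rightarrow1_{SC}$ of $\mathscr K$. Its unit axiom is $(H_C\rho)\cdot(\eta H_C)=1$. We get $\mu=S\rho\,M_Ct$, so the monad law $(H_{SC}\mu)\cdot(t\eta)=1$ becomes $(\rho t)\cdot(t\eta)=1$. These are the triangle identities.

This proves Theorem 2.3. □

### Notes

Splitting a module into its two components is the first step of each proof in [Fu, Chapter 4]. In our terms, Fujii's theorems exhibit representing objects for $\mathrm{Mod}$ in three cases. The other entries of the table explain why each notion needs two 2-categories. For example, an indexed monad has a Kleisli object in $\mathscr E^{+-}$ only if every $\eta_b$ is invertible.

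## 3 The Kleisli construction

Fix $\mathbb B,\mathbb C\in\mathscr Cat$ and a $\mathbb B$-indexed monad $\mathscr T$ on $\mathbb C$. By [Fu, §3.3.4], this is a monad in $\mathscr E^{-+}$ with $S=[\mathbb B,-]$.

### 3.1 The Kleisli category

An *algebra* will mean a strict $[\mathbb B,-]$-algebra $(\mathbb A,a)$. For an object or morphism $X$ of $[\mathbb B,\mathbb A]$, we also write $a_bX_b$ for $aX$, with $b$ a bound variable. The algebra laws are
$$a_b\,x=x,\qquad a_b\,a_e\,X_{b,e}=a_b\,X_{b,b}.$$
In particular $a_ba_e=a_ea_b$. A *subalgebra* is a subcategory closed under $a$.

A module in $\mathbb A$ is a functor $g\colon\mathbb C\to\mathbb A$ with a natural family $\gamma_c\colon a_b(gT_bc)\to gc$ such that
$$\gamma_c\circ a_b(g\eta_{b,c})=1,\qquad \gamma_c\circ a_b(g\mu_{b,c})=\gamma_c\circ a_b(\gamma_{T_bc}).$$
The subalgebra *generated* by a module is the least one containing all $gf$ and $\gamma_c$.

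Let $\lambda$ be an infinite cardinal bounding the numbers of morphisms of $\mathbb B$ and $\mathbb C$. A morphism of $[\mathbb B,\mathbb A]$ involves at most $\lambda$ morphisms of $\mathbb A$. So the generated subalgebra is reached after $\lambda^+$ rounds of closing under $a$ and the category operations. Since $(2^\lambda)^\lambda=2^\lambda$, it has at most $2^\lambda$ morphisms. Hence the modules that generate their algebras have a family of representatives $(\mathbb A_i,g_i,\gamma_i)$ indexed by a set in $\mathcal U_1$.

**Definition 3.1.** The **Kleisli category** $\mathbb C_{\mathscr T}$ is the subalgebra of $\prod_i\mathbb A_i$ generated by the module $(g,\gamma)=((g_i),(\gamma_i))$. ∎

Informally, a morphism of $\mathbb C_{\mathscr T}$ is an expression built from the $gf$ and $\gamma_c$ by $a$ and the category operations. Two expressions are equal when they agree in every module.

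### 3.2 The 2-dimensional universality

**The 1-dimensional aspect.** The subalgebra generated by a module in $\mathbb A$ is isomorphic to some $\mathbb A_i$. The projection therefore gives a homomorphism $\mathbb C_{\mathscr T}\to\mathbb A$ carrying $(g,\gamma)$ to the given module. The equalizer of two such homomorphisms is a subalgebra containing the generators, so they are equal.

**The 2-dimensional aspect.** Give $\mathbb A^{\mathbf 2}$ the pointwise algebra structure. Modules in $\mathbb A^{\mathbf 2}$ are morphisms of modules in $\mathbb A$. Homomorphisms into $\mathbb A^{\mathbf 2}$ are 2-cells between homomorphisms into $\mathbb A$. So the previous paragraph, applied to $\mathbb A^{\mathbf 2}$, gives the bijection on 2-cells.

Thus $\mathbb C_{\mathscr T}$ represents $\mathrm{Mod}$, and Theorem 2.3 gives Fujii's conjecture.

**Theorem 3.2.** *For every indexed monad $\mathscr T$, the object $(\mathscr Cat^{[\mathbb B,-]},\mathbb C_{\mathscr T})$ is the Kleisli object of $\mathscr T$ in $\mathscr E^{-+}$.*

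Reversing 2-cells exchanges $\mathscr E^{-+}$ and $\mathscr E^{--}$. Taking opposite categories identifies $\mathscr Cat$ with its 2-cell dual. This settles the other conjectural entry in [Fu, Chapter 4].

**Corollary 3.3.** *Every indexed comonad has a co-Kleisli object in $\mathscr E^{--}$.*

### 3.3 The Kleisli adjunction

The free algebra $[\mathbb B,\mathbb C]$ carries a monad $\bar T$ in $\mathscr Cat^{[\mathbb B,-]}$, with $(\bar TY)_b=T_bY_b$. By freeness, our modules are the right $\bar T$-modules. So $\mathbb C_{\mathscr T}$ is the Kleisli object of $\bar T$ among algebras. We obtain an adjunction of algebras
$$F\dashv U\colon\mathbb C_{\mathscr T}\to[\mathbb B,\mathbb C],\qquad FY=a_b(gY_b),$$
which generates $\bar T$. Its counit at $FY$ is $a_b(\gamma_{Y_b})$.

An *opmorphism* of indexed monads is a functor $\Psi\colon\mathbb C\to\mathbb C'$ with transformations $\Psi T_b\Rightarrow T'_b\Psi$, natural in $b$ and compatible with units and multiplications. It gives a monad opfunctor from $\bar T$ to $\bar T'$. Hence it induces a homomorphism $\Psi_*\colon\mathbb C_{\mathscr T}\to\mathbb C'_{\mathscr T'}$ with $\Psi_*FY=F(\Psi Y)$, and this assignment is 2-functorial.

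### 3.4 Other 2-monads

For any 2-monad $S$, representing $\mathrm{Mod}$ in $\mathscr E^{-+}$ means finding the Kleisli object of a monad on a free algebra. Suppose $\mathscr K$ is complete and cocomplete and $S$ has a rank, meaning that it preserves $\lambda$-filtered colimits for some regular $\lambda$. Then $\mathscr K^S$ is cocomplete [BKP, §3], so all these Kleisli objects exist. The rank hypothesis cannot be dropped.

**Proposition 3.4.** *Some monad on $(\mathscr Cat,1)$ in $\mathscr E^{-+}$ has no Kleisli object.*

*Proof.* For a category $\mathbb X$, let $E\mathbb X$ be the set of diagrams $y\xrightarrow{k}y'\xrightarrow{i}y''$ in which $k$ is not invertible and $i$ is a non-identity isomorphism. Let $Q\mathbb X$ be the codiscrete category on the power set of $E\mathbb X$. A functor $\Psi\colon\mathbb X\to\mathbb Y$ acts by $A\mapsto\Psi(A)\cap E\mathbb Y$. This is functorial because functors preserve isomorphisms and identities. By codiscreteness $Q$ is a 2-functor.

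Let $\mathscr L$ be the 2-category of categories $\mathbb A$ with a chosen terminal object $p$ and a functor $Q\mathbb A\to\mathbb A$. Its 1-cells and 2-cells preserve this structure strictly. Put $S\mathbb X=(\mathbb X+Q\mathbb X)\star1$. Then $ES\mathbb X=E\mathbb X$, so $QS\mathbb X=Q\mathbb X$. The inclusion of $Q\mathbb X$ makes $S\mathbb X$ the free object of $\mathscr L$ on $\mathbb X$. The structure is equational, so the forgetful 2-functor creates coequalizers of split pairs. By Beck's theorem, $\mathscr L\cong\mathscr Cat^S$.

The endomorphism of $S1$ sending the generator to $p$ is terminal in $\mathscr L(S1,S1)$, so it is a monad. A module in $\mathbb A$ is an object $x$ with a retraction of $x\to p$. This just says that $x$ is terminal.

A representing object $\mathbb A$ would therefore be an initial algebra for the endofunctor $\mathbb A\mapsto Q\mathbb A\star\nabla$ on categories with two chosen terminal objects. By Lambek's lemma, $\mathbb A\cong Q\mathbb A\star\nabla$. Each subset $A\subseteq E\mathbb A$ then gives its own element $A\to p\to x$ of $E\mathbb A$, contradicting Cantor's theorem. Theorem 2.3 completes the proof. □

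### Notes

Definition 3.1 is Freyd's solution-set argument. Once Theorem 2.3 is known, existence also follows from [BKP]. Proposition 3.4 adapts the power-set method that Adámek [Ad] used to find categories of algebras lacking colimits.

## 4 Comparison with the category of sections

An ordinary Kleisli category embeds fully in the category of algebras. In this chapter we determine when that remains true.

### 4.1 The comparison functor

Write $u_*\colon\mathbb C_{T_b}\to\mathbb C_{T_{b'}}$ for the functor induced by $T_u$.

**Definition 4.1.** An object $s$ of $\mathrm{Sec}(\mathscr T)$, called a **section**, consists of objects $s_b\in\mathbb C$ and morphisms $s_u\colon s_b\to s_{b'}$ of $\mathbb C_{T_{b'}}$, with $s_1=1$ and $s_{vu}=s_v\circ v_*s_u$. A morphism $h\colon s\to s'$ consists of morphisms $h_b\colon s_b\to s'_b$ of $\mathbb C_{T_b}$ with $h_{b'}\circ s_u=s'_u\circ u_*h_b$. The algebra structure takes diagonals:
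$$(aX)_b=(X_b)_b,\qquad (aX)_u=(X_{b'})_u\circ u_*(X_u)_b,\qquad (a\phi)_b=(\phi_b)_b.\quad ∎$$

These are the sections of the Kleisli opfibration. Each $Y\colon\mathbb B\to\mathbb C$ gives a section $Y^\flat$. Taking sections of the fiberwise Kleisli adjunction gives an adjunction of algebras $\flat\dashv U'$, with $(U's)_b=T_bs_b$. It generates $\bar T$. So there are comparison homomorphisms
$$\mathbb C_{\mathscr T}\xrightarrow{\ \kappa\ }\mathrm{Sec}(\mathscr T)\longrightarrow[\mathbb B,\mathbb C]^{\bar T},\qquad \kappa F=\flat,\quad U'\kappa=U.$$

The last category consists of the sections of Fujii's Eilenberg–Moore fibration. The second functor is fully faithful, because a $T_b$-algebra map $T_bc\to T_{b'}c'$ over $u$ is the same as a map $c\to T_{b'}c'$. So the embedding problem concerns $\kappa$ alone.

Call $x\in\mathbb C_{\mathscr T}$ **regular** if $\kappa$ is bijective on $\mathbb C_{\mathscr T}(x,y)$ for every $y$.

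**Lemma 4.2.** *Every $FY$ is regular.*

*Proof.* The two adjunctions identify both hom-sets with $[\mathbb B,\mathbb C](Y,Uy)$. The transposes $U\phi\circ\eta$ of $\phi$ and $U'\kappa\phi\circ\eta$ of $\kappa\phi$ coincide. □

### 4.2 Statement of the theorem

**Theorem 4.3.** *Let $\mathbb B$ be small, and let $\mathscr T$ range over the $\mathbb B$-indexed monads.*

1. *The following are equivalent:*
   - *(a) $\mathbb B$ is a groupoid;*
   - *(b) $\kappa$ is fully faithful whenever $\mathbb C$ has small copowers;*
   - *(c) $\kappa$ is full whenever $\mathbb C=\mathbf{Set}$;*
   - *(d) $\kappa$ is faithful whenever $\mathbb C=\mathbf{Set}$.*
2. *The following are equivalent:*
   - *(a) $\mathbb B$ is equivalent to a discrete category;*
   - *(b) $\kappa$ is always an equivalence;*
   - *(c) $\kappa$ is an equivalence whenever $\mathbb C=\mathbf{Set}$;*
   - *(d) $\kappa$ is always full.*

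### 4.3 The positive cases

**Proposition 4.4.** *Let $\mathbb B$ be a small groupoid and let $\mathbb C$ have small copowers. Then $\kappa$ is fully faithful. Its essential image is the least replete full subalgebra containing all $Y^\flat$. Every section is a retract of an object in this image.*

*Proof.* Choose copowers $I\cdot c$ with $1\cdot c=c$. The canonical maps $I\cdot T_bc\to T_b(I\cdot c)$ make $I\cdot-$ an opmorphism, functorially in $I$. By §3.3 we obtain endomorphisms $I\cdot-$ of the algebra $\mathbb C_{\mathscr T}$, and functions $I\to J$ induce algebra 2-cells between them. Copowers in $\mathrm{Sec}(\mathscr T)$ are computed componentwise. By the universal property of $\mathbb C_{\mathscr T}$, we have $\kappa(I\cdot x)=I\cdot\kappa x$, naturally in $I$ and $x$.

For $W\colon\mathbb B\to\mathbf{Set}$, put $W\otimes x=a_e(W_e\cdot x)$. The algebra laws give
$$W\otimes a_bX_b=a_b(W\otimes X_b),\qquad W\otimes FY=F(W\cdot Y).$$

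Let $\mathbb K$ be the full subcategory of those $x$ whose image under every finite composite of functors $W\otimes-$ is regular. The empty composite is included. Then $\mathbb K$ contains all $FY$ by Lemma 4.2, and it is stable under each $W\otimes-$. We shall show that $aX$ is regular for every $X\colon\mathbb B\to\mathbb K$. Since each $W\otimes-$ is a homomorphism, it will follow that $\mathbb K$ is a subalgebra, and hence all of $\mathbb C_{\mathscr T}$.

Because $\mathbb B$ is a groupoid, $\mathbb B(b,e)$ is covariant in both variables, with $(u,v)$ acting by $w\mapsto vwu^{-1}$. The maps
$$\mathbb B(b,e)\cdot\kappa X_b\to\kappa X_e$$
whose $w$-th component is $\kappa X_w$ are natural in $(b,e)$. Each $\mathbb B(b,e)\cdot X_b$ is regular, so they lift uniquely to a natural family
$$\zeta_{b,e}\colon\mathbb B(b,e)\cdot X_b\to X_e.$$
The elements $1_b$ give a natural family $\iota_b\colon X_b\to\mathbb B(b,b)\cdot X_b$. Regularity of $X_b$ gives $\zeta_{b,b}\iota_b=1$.

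Put $V_b=\mathbb B(b,-)\otimes X_b$ and $q_b=a_e\zeta_{b,e}\colon V_b\to aX$. Each $V_b$ is regular, $q$ is a cocone, and
$$aq\circ a\iota=a_b(\zeta_{b,b}\iota_b)=1_{aX}.\tag{4.1}$$

Any $\psi\colon aX\to y$ therefore equals $a_b(\psi q_b)\circ a\iota$. Each $\psi q_b$ is determined by $\kappa\psi$, so $\psi$ is too. Conversely, given $\phi\colon\kappa aX\to\kappa y$, lift the maps $\phi\circ\kappa q_b$ to $\theta_b\colon V_b\to y$. These form a cocone by uniqueness, and $\kappa(a\theta\circ a\iota)=\phi$ by (4.1). So $aX$ is regular, and $\kappa$ is fully faithful.

The essential image of a fully faithful homomorphism is a subalgebra. Its minimality follows because $\mathbb C_{\mathscr T}$ is generated by its module.

Finally, carry out the construction of (4.1) in $\mathrm{Sec}(\mathscr T)$, with $X$ constant at $s$. It exhibits $s$ as a retract of $a_b(\mathbb B(b,-)\otimes s)$. The invertible maps $s_w$ give $(\mathbb B(b,-)\cdot s_b)^\flat\cong\mathbb B(b,-)\otimes s$. Hence $a_b(\mathbb B(b,-)\otimes s)$ lies in the essential image. □

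**Proposition 4.5.** *If $\mathbb B$ is equivalent to a discrete category, then $\kappa$ is an equivalence. If $\mathbb B$ is discrete, then $\kappa$ is an isomorphism $\mathbb C_{\mathscr T}\cong\prod_b\mathbb C_{T_b}$.*

*Proof.* Every functor out of $\mathbb B$ is isomorphic to one that is constant on components. So if each value of $X\colon\mathbb B\to\mathbb C_{\mathscr T}$ is isomorphic to some $FY$, then $X\cong F\circ Z$ for some $Z\colon\mathbb B\to[\mathbb B,\mathbb C]$. It follows that $aX\cong F(aZ)$. The objects isomorphic to some $FY$ therefore form a subalgebra, and all objects are regular.

Choose an object $b_0$ in each component. The maps $s_{b_0\to b}$ give an isomorphism $Y^\flat\cong s$, where $Y$ is constant at $s_{b_0}$ on that component. So $\kappa$ is essentially surjective.

For discrete $\mathbb B$ these isomorphisms can be taken to be equalities. Then $F$ is surjective on objects and $\kappa F=\flat$ is bijective on objects, so $\kappa$ is an isomorphism. □

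### 4.4 The counterexamples

A functor $N$ from $\mathbb B$ to monoids defines an indexed writer monad on **Set**, with $T_bc=N_b\times c$ and $\mu(m,n,x)=(nm,x)$. A Kleisli map $h\colon c\to c'$ consists of a function $|h|\colon c\to c'$ and a *weight* $\|h\|\colon c\to N_b$. Weights compose by
$$\|h'h\|(x)=\|h'\|(|h|x)\,\|h\|(x).$$

We shall use the following construction three times.

**The monad of a functor to a monoid.** Let $m\colon\mathbb B\to M$ be a functor to a monoid. Put $N_b=M\sqcup\bar M$, where $\bar M$ is a copy of $M$. Extend the product of $M$ by
$$n\,\bar z=\bar z\quad(n\in N_b),\qquad \bar z\,z'=\overline{zz'}\quad(z'\in M).$$
Let $N_v$ fix $M$ and send $\bar z$ to $\overline{m(v)z}$.

Put $y=g1$. By Lemma 4.2, the weights $m(v)$ define endomorphisms of $y$, and so a functor $X\colon\mathbb B\to\mathbb C_{\mathscr T}$. Put $x=aX$. The section $\kappa x$ consists of singletons, and its transition along $v$ has weight $m(v)$. Since $\bar1\,m(v)=N_v(\bar1)$, there is a morphism
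$$n\colon\kappa x\to\kappa y\tag{4.2}$$
all of whose components have weight $\bar1$.

**Proposition 4.6.** *If $\mathbb B$ is not a groupoid, then $\kappa$ fails to be full for some $\mathscr T$ on **Set**.*

*Proof.* Some $u\colon b_0\to b_1$ is not a split epimorphism. Choose a small set $\Omega$ and bijections $\mathbb B(b_1,b)+\Omega\cong\Omega$ for all $b$. This gives a functor $m\colon\mathbb B\to M=\mathrm{End}(\Omega)$ for which $m(u)$ is not surjective. Hence $\bar1\notin\operatorname{Im}N_u$.

Consider the morphisms $h\colon s\to s'$ such that $\|h_{b_1}\|$ maps the image of $|s_u|$ into $\operatorname{Im}N_u$.

- They form a subcategory, since $|h_{b_1}|$ maps the image of $|s_u|$ into that of $|s'_u|$.
- They are closed under $a$, since $|(aX)_u|$ factors through $|(X_{b_1})_u|$.
- They include $\kappa gf$, whose weight is $1$.
- They include $\kappa\gamma_c$, for which $|s_u|=N_u\times c$ and the weight is the first projection.

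So they include the whole image of $\kappa$. They do not include $n$. □

**Proposition 4.7.** *If $\mathbb B$ is not a groupoid, then $\kappa$ fails to be faithful for some $\mathscr T$ on **Set**.*

*Proof.* Some $u\colon b_0\to b_1$ is not a split monomorphism. Let $P=\mathbb B(b_0,-)$, and let $Z\subseteq P$ be the subfunctor of maps that are not split monomorphisms. Put $N_b=\{0,1\}\sqcup(P_b\setminus Z_b)$, with unit $1$ and all products of non-units equal to $0$. For $w\in P_b$, let $[w]=0$ if $w\in Z_b$, and $[w]=w$ otherwise. Put $N_v[w]=[vw]$, and let $N_v$ fix $0$ and $1$.

*A second algebra.* On $\mathbb A=\mathbf{Set}_{T_{b_0}}$, define $aX=X_{b_0}$, and for $\phi\colon X\to X'$ define
$$|a\phi|=|\phi_{b_0}|,\qquad \|a\phi\|=\|\phi_{b_1}\|\circ|X_u|.\tag{4.3}$$
Naturality of $|\phi|$ makes $a$ a functor, and the unit law is immediate. For $\Phi\colon\Xi\to\Xi'$ in $[\mathbb B\times\mathbb B,\mathbb A]$, both sides of the associative law have function $|\Phi_{b_0,b_0}|$ and weight $\|\Phi_{b_1,b_1}\|\circ|\Xi_{u,u}|$. So $\mathbb A$ is an algebra.

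The canonical functor $\mathbf{Set}\to\mathbb A$ and the Kleisli counit $\varepsilon$ form a module, because $a_b(\varepsilon_{Y_b})=\varepsilon_{Y_{b_0}}$ for every $Y\colon\mathbb B\to\mathbf{Set}$. Let $\ell\colon\mathbb C_{\mathscr T}\to\mathbb A$ be the induced homomorphism. Every $\phi\colon FY\to FY'$ has the form $a_b(\gamma_{Y'_b})\circ Fh$, so $\ell\phi=(\kappa\phi)_{b_0}$ for such $\phi$.

*Two morphisms.* Give the function $P_v$ weight $0$ at those $w\notin Z$ for which $vw\in Z$, and weight $1$ elsewhere. This is functorial in $v$. By Lemma 4.2 it defines functors into $\mathbb C_{\mathscr T}$,
$$D_b=gP_b,\qquad \Xi_{b,e}=g(P_b\times P_e),$$
where $\Xi$ is weighted in the first variable only. Put $X_b=a_e\Xi_{b,e}=F(P_b\times P)$. The diagonal functions give $d\colon aD\to a_b\Xi_{b,b}=aX$.

Define $\phi_b,\phi'_b\colon X_b\to g1$ by their weights at $(w,w')\in P_b\times P_e$. For $\phi_b$ the weight is $[w']$ if $w\in Z$, and $0$ otherwise. For $\phi'_b$ it is always $0$. Both are natural in $e$. Both are cocones in $b$, since the weight of $X_v$ vanishes where $w$ enters $Z$.

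The morphisms $\kappa(a\phi\circ d)$ and $\kappa(a\phi'\circ d)$ involve only pairs $(w,w)$. Both have weight $0$ everywhere, so they are equal. By (4.3), however, the weight of $\ell(a\phi\circ d)$ at $1_{b_0}$ is the weight of $\phi_{b_1}$ at $(u,1_{b_0})$. This is $[1_{b_0}]\ne0$, whereas $\phi'$ gives $0$. Hence $a\phi\circ d\ne a\phi'\circ d$. □

For the last two examples, let $\mathbb B$ be a groupoid with a nontrivial group $G=\mathbb B(b_0,b_0)$. Choose a functor $m\colon\mathbb B\to G$ that is the identity on $G$.

**Proposition 4.8.** *For some $\mathscr T$ on **Set**, $\kappa$ is not essentially surjective.*

*Proof.* Let each $N_b$ be the additive group of the augmentation ideal of $\mathbb ZG$, with $v$ acting by $m(v)$. A left-invariant element of $\mathbb ZG$ is zero if $G$ is infinite, and a multiple of $\sum_{v\in G}v$ if $G$ is finite. So $N_{b_0}$ has no nonzero invariant element, and no invariant element of $\mathbb ZG$ has augmentation $1$.

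Consider the sections $s$ with the following property: if $s_{b_0}$ is a singleton, then $s_v$ has weight $0$ for all $v\in G$. These include all $Y^\flat$. If such a section has $s_{b_0}$ a singleton, its endomorphisms have invariant weight at $b_0$, hence weight $0$. By the formula for $(aX)_v$, these sections form a full subalgebra. So they include the image of $\kappa$.

Now take the section of singletons with weights $m(v)-1$. An isomorphism from it to one of the sections above would have a weight $h\in N_{b_0}$ with $h+(v-1)=vh$ for all $v\in G$. Then $1-h$ would be invariant with augmentation $1$, which is impossible. □

**Proposition 4.9.** *For some $\mathbb C$ and $\mathscr T$, $\kappa$ is not full.*

*Proof.* Use the monoid $N=G\sqcup\bar G$ associated with $m$. In $N^i$, let $A_k$ be the set of tuples whose first $k-1$ entries are $1$. Let $B_k\subseteq A_k$ consist of those whose $k$-th entry lies in $\bar G$. Call $f\colon N^i\to N^j$ **admissible** if for each $1\le k\le i$ there is $1\le l\le j$ with $fA_k\subseteq A_l$ and $fB_k\subseteq B_l$.

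The sets $N^i$ with $i\ge0$ and the admissible maps form a category $\mathbb C_0$. It contains all maps out of $N^0$ and is closed under $N\times-$. It also contains the components of $\eta$, $\mu$ and $T_v$: take $l=k+1$, $l=\max(1,k-1)$ and $l=k$ respectively. So $\mathscr T$ restricts to $\mathbb C_0$, and (4.2) still makes sense there.

Taking $k=1$ shows that a Kleisli map out of $N^i$, for $i\ge1$, either has constant weight $1$ or takes a weight in $\bar G$. The transitions of a section are invertible, so:

$(*)$ If $s_{b_0}\ne N^0$, then $s_v$ has constant weight $1$ for all $v\in G$.

Call $h\colon s\to s'$ **wild** if $s_{b_0}=N^0$ and the weight of $h_{b_0}$ lies in $\bar G$. We claim that a composite of non-wild morphisms $h\colon s\to s'$ and $h'\colon s'\to s''$ is not wild. We may assume $s_{b_0}=N^0$, so that $h_{b_0}$ has weight in $G$.

- If $s'_{b_0}=N^0$, then $h'_{b_0}$ also has weight in $G$, and so does the composite.
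- Otherwise $(*)$ and the naturality of $h$ force every $s_v$ with $v\in G$ to have weight $1$. If $(h'h)_{b_0}$ had weight $\bar z$, naturality would give $\bar z=\overline{vz}$ for all $v\in G$, which is impossible.

Since $(a\phi)_{b_0}=(\phi_{b_0})_{b_0}$, the non-wild morphisms form a subalgebra. It contains all $\kappa gf$ and $\kappa\gamma_c$, but not $n$. □

*Proof of Theorem 4.3.* Part 1 follows from Propositions 4.4, 4.6 and 4.7. In part 2, Proposition 4.5 shows that (a) implies (b), which implies (c) and (d). Each of (c) and (d) forces $\mathbb B$ to be a groupoid, by Proposition 4.6. Propositions 4.8 and 4.9 respectively then force its automorphism groups to be trivial. □

### Notes

The Kleisli opfibration is described in [A+, §2]. Sections of the Eilenberg–Moore fibration occur in [MM] and [Fu, §5.2]. For finitary monads on **Set** they are Power's models of an indexed Lawvere theory.

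## 5 Monads indexed by an arrow

We now compute $\mathbb C_{\mathscr T}$ for $\mathbb B=\mathbf 2$. Here $\mathscr T$ is a monad map $\tau\colon T\Rightarrow T'$.

### 5.1 Strict factorization systems

A *strict factorization system* consists of two subcategories $\mathcal L$ and $\mathcal R$, each containing all objects, such that every morphism factors uniquely as $\phi=R\phi\circ L\phi$ with $L\phi\in\mathcal L$ and $R\phi\in\mathcal R$. The $[\mathbf 2,-]$-algebras are exactly the categories with such a system [RW]. The homomorphisms are the functors preserving both classes.

The object $a\phi$ is the middle object of the factorization. For a commutative square $(p,q)\colon\phi\to\phi'$ we have
$$a(p,q)=R(L\phi'\circ p)\circ L(q\circ R\phi),$$
$$a(p,q)\circ L\phi=L\phi'\circ p,\qquad R\phi'\circ a(p,q)=q\circ R\phi.\tag{5.1}$$
In particular $a(1,q)\in\mathcal L$ and $a(p,1)\in\mathcal R$. Moreover $a(1,q)$ is an identity when $q\in\mathcal R$.

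### 5.2 The Kleisli category

We use the same symbol for a morphism of $\mathbb C$ and its image in $\mathbb C_T$. Let $\varepsilon_c\colon Tc\to c$ be the counit in $\mathbb C_T$.

**Definition 5.1.** For $d\in\mathbb C$, the objects of $\mathbb F_d$ are the morphisms $x\colon d\to c$ of $\mathbb C_T$. Its morphisms are generated by

- $\langle f\rangle\colon x\to fx$, for $f\colon c\to c'$ in $\mathbb C$;
- $[h]_c\colon\tau_ch\to\varepsilon_ch$, for $h\colon d\to Tc$ in $\mathbb C_T$.

The relations are as follows, where $z\colon d\to TTc$ ranges over morphisms of $\mathbb C_T$.

- **(R0)** $\langle1\rangle=1$ and $\langle f'\rangle\langle f\rangle=\langle f'f\rangle$.
- **(R1)** $\langle f\rangle[h]_c=[Tf\,h]_{c'}\langle T'f\rangle$.
- **(R2)** $[\eta_cx]_c\langle\eta'_c\rangle=1_x$.
- **(R3)** $[\mu_cz]_c\langle\mu'_c\rangle=[\varepsilon_{Tc}z]_c\,[T\tau_c\,z]_{T'c}$.

Precomposition with $k\colon d\to d'$ in $\mathbb C_T$ defines $k^*\colon\mathbb F_{d'}\to\mathbb F_d$. Let $\mathbb F$ be the Grothendieck construction. A morphism $x\to x'$ is a pair $(k,\xi)$ with $\xi\colon x\to x'k$ in $\mathbb F_d$, and
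$$(k',\xi')(k,\xi)=(k'k,\ k^*\xi'\circ\xi).$$
Its strict factorization system is $\mathcal L=\{(1,\xi)\}$ and $\mathcal R=\{(k,1)\}$. ∎

**Theorem 5.2.** *The algebras $\mathbb C_{\mathscr T}$ and $\mathbb F$ are isomorphic. The universal module is*
$$g_0c=1_c,\qquad g_0f=(f,\langle f\rangle),\qquad \gamma_{0,c}=(\varepsilon_c,[1_{Tc}]_c)\colon\tau_c\to1_c.$$

*Proof.* **The module.** Consider a square in $\mathbb F$ whose domain has first component $k$. Then
$$a\big((p_1,p_2),(q_1,q_2)\big)=(p_1,k^*q_2).\tag{5.2}$$
So naturality of $\gamma_0$ and the two module axioms read
$$
\begin{aligned}
(f\varepsilon_c,\ \langle f\rangle[1]_c)&=(\varepsilon_{c'}Tf,\ [Tf]_{c'}\langle T'f\rangle),\\
(\varepsilon_c\eta_c,\ [\eta_c]_c\langle\eta'_c\rangle)&=(1,1),\\
(\varepsilon_c\mu_c,\ [\mu_c]_c\langle\mu'_c\rangle)&=(\varepsilon_c\varepsilon_{Tc},\ [\varepsilon_{Tc}]_c[T\tau_c]_{T'c}).
\end{aligned}\tag{5.3}
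$$
The first components agree in $\mathbb C_T$. The second components are (R1)–(R3) with $h$, $x$ and $z$ taken to be identities.

**Extending a module to $\mathbb C_T$.** Let $(g,\gamma)$ be a module in $\mathbb A$, and put $\beta_c=\gamma_c\circ L(g\tau_c)\colon gTc\to gc$. By (5.1), $\beta$ is natural and $\beta_c\circ g\eta_c=1$.

Put $\phi=a(gT\tau_c,gT'\tau_c)$. Since
$$g(\tau_{T'c}\,T\tau_c)=R(g\tau_{T'c})\circ\phi\circ L(g\tau_{Tc}),$$
the $\mathcal L$-part of this map is $L\phi\circ L(g\tau_{Tc})$. Therefore
$$
\begin{aligned}
\beta_c\circ g\mu_c&=\gamma_c\circ a(g\mu_c,g\mu'_c)\circ L\phi\circ L(g\tau_{Tc})\\
&=\gamma_c\circ a(\gamma_{Tc},\gamma_{T'c})\circ L\phi\circ L(g\tau_{Tc})=\beta_c\circ\beta_{Tc}.
\end{aligned}
$$
So $g$ extends to $\bar g\colon\mathbb C_T\to\mathbb A$ with $\bar g\varepsilon=\beta$.

**The induced homomorphism.** For the moment impose only (R0). Define
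$$\Phi x=a(\bar gx),\quad \Phi(k,1)=a(\bar gk,1),\quad \Phi(1,\langle f\rangle)=a(1,gf),\quad \Phi(1,[h]_c)=a(1,\gamma_c).\tag{5.4}$$
The last square goes from $L(g\tau_c)\circ\bar gh$ to $\bar g(\varepsilon_ch)$. Its image has the required domain because $a(1,R(g\tau_c))$ is an identity.

This fact and the functoriality of $a$ give
$$\Phi(1,\xi)\circ\Phi(k,1)=\Phi(k,1)\circ\Phi(1,k^*\xi)$$
for each generator $\xi$. Hence $\Phi$ is a functor, and it preserves $\mathcal L$ and $\mathcal R$. We have $\Phi g_0=g$. We also have $\Phi\gamma_{0,c}=a(\beta_c,\gamma_c)=\gamma_c$, by (5.1) for the square from $L(g\tau_c)$ to $1_{gc}$.

**The relations.** Naturality of $\gamma$ makes $\Phi$ identify the two sides of the first line of (5.3), and hence their $\mathcal L$-parts. If $\Phi$ identifies $(1,\xi)$ and $(1,\xi')$, it also identifies their reindexings, since $(1,k^*\xi)=L((1,\xi)(k,1))$. So $\Phi$ respects every instance of (R1).

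Once (R1) is imposed, $\gamma_0$ is natural. The same argument then derives (R2) and (R3) from the module axioms for $\gamma$.

**Uniqueness.** By (5.2), the formulas (5.4) for the module $(g_0,\gamma_0)$ give the identity of $\mathbb F$. Every homomorphism carrying $(g_0,\gamma_0)$ to $(g,\gamma)$ must therefore satisfy (5.4). So $\mathbb F$ and $\mathbb C_{\mathscr T}$ are both initial among algebras equipped with a module. □

### 5.3 The word problem

Suppose $\mathbb C$ has a terminal object $1$, and let $T'$ be the monad constant at $1$. Let $\Pi_d$ be the category with objects $x\in\mathbb C_T(d,1)$, generators $[h]\colon\tau_1h\to\varepsilon_1h$ for $h\in\mathbb C_T(d,T1)$, and relations
$$[\eta_1x]=1,\qquad [\mu_1z]=[\varepsilon_{T1}z]\,[T\tau_1\,z].$$
This is the fundamental category of the bar construction $\mathbb C(d,T^{\bullet+1}1)$.

**Lemma 5.3.** *The functor $i\colon\Pi_d\to\mathbb F_d$ with $i[h]=[h]_1$ is fully faithful.*

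*Proof.* The functor is well defined by (R2) and (R3). Write $!_c\colon c\to1$ for the unique map. Define $r\colon\mathbb F_d\to\Pi_d$ by
$$rx={!_c}x,\qquad r\langle f\rangle=1,\qquad r[h]_c=[T!_c\,h].$$
It respects (R0) and (R1) by terminality. It sends (R2) and (R3) to the relations of $\Pi_d$ for ${!_c}x$ and $TT!_c\,z$. Since $ri=1$, the functor $i$ is faithful.

By (R0) and (R1), the maps $\langle!_c\rangle$ form a natural transformation $1\Rightarrow ir$. It is the identity on objects in the image of $i$, so $i$ is full. □

**Theorem 5.4.** *There is a $\mathbf 2$-indexed monad on a category with finite hom-sets such that every finitely presented monoid is isomorphic to*
$$\{\phi\in\mathbb C_{\mathscr T}(x,x)\mid\kappa\phi=1\}$$
*for some $x$. Consequently there are finitely many endomorphisms of one object for which equality of composites is undecidable.*

*Proof.* Let $\mathbb S$ be the category of simplicial sets with finitely many nondegenerate simplices. It carries the cone monad $Qy=\Delta^0\star y$. Put $\mathbb C=(\mathbb S_Q)^{\rm op}$, and let $T$ be the monad dual to the comonad of the Kleisli adjunction. The hom-sets of $\mathbb C$ are finite, and its terminal object is the empty simplicial set. Let $T'$ be the constant monad as above.

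We have $\mathbb C_T(d,c)=\mathbb S(Qc,Qd)$, with composition inherited from $\mathbb S$. So $\mathbb C_T(d,T^n1)$ is the set of $n$-simplices of $Qd$. Under this identification:

- $\tau_1$ and $\varepsilon_1$ are the vertices $0$ and $1$ of $\Delta^1$;
- $\eta_1$ is the map $\Delta^1\to\Delta^0$;
- $T\tau_1$, $\varepsilon_{T1}$ and $\mu_1$ are the edges $01$, $12$ and $02$ of $\Delta^2$.

Thus $\Pi_d$ is the fundamental category of $\Delta^0\star d$. No edge leads from $d$ to the cone point, so $\Pi_d$ contains the fundamental category of $d$ as a full subcategory.

Every finitely presented monoid is the fundamental category of some $d\in\mathbb S$ with one vertex $x$. To see this, add generators until all relations have the form $pq=r$, allowing identities among $p,q,r$, and attach one triangle for each relation.

The first component of $\kappa(k,\xi)$ is $k$. Indeed, both assignments are homomorphisms to $\mathbb C_T$ with $a=\mathrm{dom}$, and they agree on the universal module. The second component lies in the codiscrete category $\mathbb C_{T'}$. So the displayed monoid is $\mathbb F_d(x,x)$, which is the given monoid by Lemma 5.3.

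The last assertion follows because there are finitely presented monoids with undecidable word problem [Po]. □

By contrast, Fujii's coend formula for a graded monad gives finite hom-sets whenever the grading category is finite and $\mathbb C$ has finite hom-sets. Theorem 5.4 rules out any such formula, built from finite limits and colimits of hom-sets, for indexed monads.

### Notes

The description of $[\mathbf 2,-]$-algebras goes back to Coppey [Co]. Edges of the bar construction are the partial evaluations of Fritz and Perrone [FP]. Categories built from bar constructions also occur as internal algebra classifiers [We].

## 6 Local smallness

The category $\mathbb C_{\mathscr T}$ is small when $\mathbb B$ and $\mathbb C$ are small. The computational examples have $\mathbb C=\mathbf{Set}$, so we also ask whether its hom-sets are small.

### 6.1 Accessible monads

**Theorem 6.1.** *If $\mathbb B$ is small, and $\mathbb C$ and all $T_b$ are accessible, then $\mathbb C_{\mathscr T}$ is locally small.*

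*Proof.* Let $\lambda$ be a small uncountable regular cardinal exceeding the number of morphisms of $\mathbb B$. Consider the subcategories $\mathbb D\subseteq\mathbb C$ with fewer than $\lambda$ morphisms to which $\mathscr T$ restricts. They form a $\lambda$-directed system with union $\mathbb C$. A module for $\mathbb C$ is a compatible family of modules for these $\mathbb D$, and $[\mathbb B,-]$ preserves $\lambda$-directed colimits. So $\mathbb C_{\mathscr T}$ is the colimit in $\mathscr Cat$ of the small categories $\mathbb D_{\mathscr T}$.

Fix objects $x$ and $y$, with representatives over some $\mathbb D_0$. Every morphism $x\to y$ has the form $\Psi_*\phi$. Here $\Psi$ is the inclusion of some $\mathbb D\supseteq\mathbb D_0$, and $\phi$ joins the two representatives in $\mathbb D_{\mathscr T}$. Up to isomorphism of indexed monads under $\mathbb D_0$, there is only a small set of pairs $(\mathbb D,\phi)$.

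Fix one such pair. Let $\mathbb G$ be the category of opmorphisms $\Psi\colon\mathbb D\to\mathbb C$ extending the inclusion of $\mathbb D_0$. Its morphisms are the transformations that are the identity on $\mathbb D_0$. By 2-functoriality, $\Psi_*\phi$ depends only on the connected component of $\Psi$ in $\mathbb G$.

The category $\mathbb G$ is built from a small power of $\mathbb C$ by inserting the values of $\Psi$ on morphisms, inserting the maps $\Psi T_bd\to T_b\Psi d$, and imposing equations. Small products of accessible categories are accessible, as are inserters and equifiers along accessible functors [AR, §2.H]. So $\mathbb G$ is accessible, and it has only a small set of components. □

This applies to the indexed state monad of [Fu, §2.2.2].

### 6.2 A large hom-set

**Theorem 6.2.** *There is a $\mathbb Z/2$-indexed monad on a locally small category for which $\mathbb C_{\mathscr T}$ is not locally small. If $\mathscr Cat$ is replaced by the 2-category of locally small categories, this monad has no Kleisli object in $\mathscr E^{-+}$.*

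*Proof.* Use the notation of Proposition 4.9, with $\mathbb B=G=\mathbb Z/2$. Take a set $\Lambda\in\mathcal U_1$ that is not small. Form the poset with $\bot<j<\top$ for $j\in\Lambda$, in which the elements of $\Lambda$ are incomparable.

An object of $\mathbb C$ is a pair $(p,c)$. Here $c$ is any small set if $p\in\Lambda$, and $c$ is some $N^i$ if $p\in\{\bot,\top\}$. A morphism $(p,c)\to(q,c')$, for $p\le q$, is a function $c\to c'$. It must be admissible when $p=q\in\{\bot,\top\}$. The writer monad acts on the second component. Each section lies over a single $p$, and sections over $\bot$ and $\top$ satisfy $(*)$.

*A labeled algebra.* Modify $\mathrm{Sec}(\mathscr T)$ in two ways. Delete the wild morphisms over $\bot\le\bot$ and over $\top\le\top$. Replace each wild morphism over $\bot\le\top$ by copies labeled by the elements of $\Lambda$.

Compose underlying morphisms as before. A wild composite from $\bot$ to $\top$ receives the label $j$ if it passes through a section over $j$. Otherwise it inherits the label of its factor over $\bot\le\top$.

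The composition argument in Proposition 4.9 used only $(*)$. It shows that in a string with wild composite, every subcomposite from $\bot$ to $\top$ is wild. So the label is defined and does not depend on bracketing. We obtain a category $\mathbb A$.

Since $\mathbb B$ has one object, the operation $a$ changes neither the underlying Kleisli map of a morphism nor the elements $p\le q$ it lies over. Letting $a$ preserve labels therefore makes $\mathbb A$ an algebra. The morphisms in the module equations are not wild, so the module in $\mathrm{Sec}(\mathscr T)$ lifts to $\mathbb A$. Hence $\kappa$ lifts to a homomorphism $\mathbb C_{\mathscr T}\to\mathbb A$.

*Many parallel morphisms.* Over each $p$ we have the objects $x_p$ and $y_p$ of (4.2). The identity function gives morphisms $x_\bot\to x_j$ and $y_j\to y_\top$. By Proposition 4.4 for **Set**, and by §3.3, the morphism $n$ lifts to $x_j\to y_j$. The composite $n_j\colon x_\bot\to y_\top$ has label $j$ in $\mathbb A$. So the morphisms $n_j$ are pairwise distinct.

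Finally, replace the labels by their values under a function $\Lambda\to\{0,1\}$. This gives locally small algebras with modules, and together these separate the $n_j$. The $n_j$ would therefore stay distinct in any algebra representing $\mathrm{Mod}$ among locally small algebras. No such algebra exists, and Theorem 2.3 applies. □

## 7 Conclusions and future work

### 7.1 Conclusions

The Kleisli object conjectured by Fujii exists, and Theorem 2.3 accounts for all eight existence problems in his 2-categories. The new object behaves differently from the three he constructed. Over **Set** it always embeds in the category of algebras exactly when the index category is a groupoid. Already for a single arrow, its morphisms can encode any finitely presented monoid. The conjecture also depends on $\mathscr Cat$ containing all categories of a universe, since its locally small variant is false.

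### 7.2 Directions for further research

Outside the cases of Propositions 4.4 and 4.5 and Theorem 5.2, we describe $\mathbb C_{\mathscr T}$ only by Definition 3.1. Theorem 5.4 excludes a finite formula in general, but one may exist for particular monads such as the indexed state monad. We have also not treated the 3-categorical theory for non-strict gradings proposed in [Fu, §6.2.2].
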